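\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm,geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Schr\"odinger--Poisson equation in the mass space]
{Well-posedness in the mass space of the Schr\"odinger--Poisson equation
with an unbounded self-interaction potential}
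\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for
\[
 i\partial_t u+\Delta u+(V*\abs{u}^2)u=0\qquad\text{in }\R\times\R^N,
\]
for a class of potentials $V$ that grow at infinity, including the one- and
two-dimensional Newton kernels with either sign. We prove that the problem is
globally and unconditionally well-posed in $L^2(\R^N)$, without any weight,
once a divergent phase has been removed. The solutions are the limits of those
of a relaxed problem with a truncated potential. For the Newton kernels, we
characterize the data for which the phase is finite and show that the flow is
not uniformly continuous. In the one-dimensional repulsive case, every
solution of finite mass spreads according to a uniform law.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the Hartree equation
\begin{equation}\label{H}\tag{$\mathcal H$}
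 i\partial_t u+\Delta u+\bigl(V*\abs{u}^2\bigr)u=0,\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^N\to\mathbb C$, with a self-interaction potential
$V:\R^N\to\R$. Its standing waves solve the Choquard equation \cite{MVS}.
When $\pm V$ is the \emph{Newton kernel}, \eqref{H} is the
\emph{Schr\"odinger--Poisson equation} for self-gravitating or charged
particles. Its basic conserved quantity is the \emph{mass}
$\int_{\R^N}\abs{u}^2$.

For $N=3$, the Schr\"odinger--Poisson equation has long been known to be
globally well-posed in the mass space $L^2(\R^3)$ \cite{HO,Castella}. In
\emph{dimensions one and two}, the Newton kernels $-\frac12\abs{x}$ and
$-\frac1{2\pi}\ln\abs{x}$ are unbounded at infinity, and the known global
results for \eqref{H} require both regularity and decay of the data. For $N=1$
they are set in weighted Sobolev spaces \cite{Stimming,DLR}. Masaki
\cite{Masaki2} proved global well-posedness for $N\in\{1,2\}$ in the energy
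space
\begin{equation}\label{energy}
 \Bigl\{u\in H^1(\R^N):\int_{\R^N}\omega\abs{u}^2<\infty\Bigr\},
 \qquad
 \omega(x)=\begin{cases}\abs{x}&\text{if }N=1,\\
 \ln(1+\abs{x})&\text{if }N=2.\end{cases}
\end{equation}
Later works on other growing potentials or additional nonlinearities also use
weighted energy spaces \cite{MM,SYZ}. For smooth data and $N=2$, Masaki
\cite{Masaki1} constructed solutions locally in time with the modified kernel
$\ln(\abs{x-y}/\abs{y})$, which makes sense without a moment condition. To our
knowledge, existence and uniqueness in $L^2(\R^N)$ have remained open in both
dimensions.

There are two obstacles. First, the convolution $V*\abs{u}^2$ can be
\emph{identically infinite}, and we shall see that this can happen at every
time $t\ne0$ even if $u_0$ has compact support. Second, the difference between
the potentials of two solutions need not be bounded, even after constants have
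been subtracted. It cannot be multiplied by a function of $L^2(\R^N)$, so the
usual estimate on the difference of two solutions is not available.

For the stationary equation, Battaglia and Van Schaftingen \cite{BVS} avoided
weighted spaces by truncating $V$. They observed that, when the unbounded part
of $V$ is coarsely continuous, the relaxed convolution terms converge up to an
additive constant, and they showed that this constant vanishes for
groundstates. We carry this idea over to the Cauchy problem. For $\lambda>0$ we
set $V_\lambda=\max\{-\lambda,\min\{V,\lambda\}\}$, we denote by
$u_\lambda\in C(\R;L^2(\R^N))$ the solution of the \emph{relaxed problem}
\begin{equation}\label{Hl}\tag{$\mathcal H_\lambda$}
 i\partial_t u_\lambda+\Delta u_\lambda
 +\bigl(V_\lambda*\abs{u_\lambda}^2\bigr)u_\lambda=0,\qquad u_\lambda(0)=u_0,
\end{equation}
and we measure the constant by
\[
 \mu_\lambda(t)=\int_{\R^N}\chi\,\bigl(V_\lambda*\abs{u_\lambda(t)}^2\bigr).
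\]
Here $\chi\in C^\infty_c(B_1)$ is a fixed even nonnegative function with
integral $1$. In our setting the constant can diverge, but it only affects the
phase of the solution.

\begin{theorem}\label{thmMain}
Let $N\ge1$ and let $V\in W^{1,1}_{\mathrm{loc}}(\R^N;\R)$ satisfy
\begin{equation}\label{V}\tag{$V$}
 \nabla V\in L^q(\R^N)+L^\infty(\R^N)
 \quad\text{for some }q\in(1,\infty)\text{ with }q>\tfrac N2 .
\end{equation}
For every $u_0\in L^2(\R^N)$, the problem \eqref{H} has a renormalized solution
$u\in C(\R;L^2(\R^N))$. This solution has constant mass and is unique on every
interval containing $0$. Moreover, for every $T>0$,
\begin{enumerate}
\item[(i)] $\exp(-i\int_0^t\mu_\lambda)\,u_\lambda\to u$ in
$C([-T,T];L^2(\R^N))$ as $\lambda\to\infty$,
\item[(ii)] the map $u_0\in L^2(\R^N)\mapsto u\in C([-T,T];L^2(\R^N))$ is
continuous,
\item[(iii)] if $u_0\in H^k(\R^N)$ with $k\in\mathbb N$, then
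$u\in L^\infty([-T,T];H^k(\R^N))$.
\end{enumerate}
\end{theorem}

The notion of solution is a variant of the one in \cite{Masaki1}.

\begin{definition}\label{defSol}
For $\rho\in L^1(\R^N)$, let
\[
 \W[\rho](x)=\int_{\R^N}\bigl(V(x-y)-(\chi*V)(-y)\bigr)\rho(y)\dif y .
\]
This function is characterized by $\nabla\W[\rho]=\nabla V*\rho$ and
$\int_{\R^N}\chi\,\W[\rho]=0$. A function $u\in C(I;L^2(\R^N))$ is a
\emph{renormalized solution} of \eqref{H} on an interval $I\ni0$ if $u(0)=u_0$
and, in the sense of distributions,
\[
 i\partial_tu+\Delta u+\W[\abs{u}^2]\,u=0 .
\]
\end{definition}

Under the assumption \eqref{V}, the function $\W[\rho]$ is locally square
integrable (see \eqref{split}), so the last term is meaningful. No Strichartz
bound is required of $u$. Changing $\chi$ multiplies $u$ by a phase depending
only on $t$. In particular, up to such phases, the flow commutes with
translations.

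The assumption \eqref{V} involves only the force, and imposes neither a sign nor
a symmetry. It holds for the Newton kernels with $N\in\{1,2\}$, for
$\pm\abs{x}^\beta$ with $0<\beta\le1$, for $\pm\ln\abs{Ax}$ with $A$ invertible
and $N\ge2$, and for every Lipschitz function. For $\abs{x}^\beta$ with
$\beta>1$, the force $\nabla V*\rho$ itself diverges for some
$\rho\in L^1(\R^N)$, and a phase cannot compensate for this.

The next result identifies the data for which \eqref{H} can be solved without
renormalization. They form a space strictly larger than \eqref{energy}. We call
$u\in C(I;L^2(\R^N))$ a \emph{solution with finite potential} if
$t\mapsto\int_{\R^N}\omega\abs{u(t)}^2$ is locally integrable on $I$ and
\eqref{H} holds in the sense of distributions.

\begin{theorem}\label{thmNewton}
Let $N\in\{1,2\}$, let $\pm V$ be the Newton kernel, and let $u$ be the
renormalized solution with datum $u_0\in L^2(\R^N)$.
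\begin{enumerate}
\item[(i)] If
\begin{equation}\label{moment}
 \int_{\R^N}\omega\,\bigl(\abs{u_0}^2+\abs{\widehat{u_0}}^2\bigr)<\infty,
\end{equation}
then \eqref{H} has a unique global solution with finite potential.
\item[(ii)] If \eqref{moment} fails, then
$\int_{\R^N}\omega\abs{u(t)}^2=\infty$ for all $t\in\R$ with at most one
exception. There is no solution with finite potential on any nontrivial
interval, and $\abs{\int_0^t\mu_\lambda}\to\infty$ as $\lambda\to\infty$ for
every $t\ne0$.
\item[(iii)] For every $T>0$ there are $t_0\in(0,T]$ and renormalized solutions
$u_n$ and $v_n$, whose data are bounded and satisfy $u_n(0)-v_n(0)\to0$ in every
$H^k(\R^N)$, such that
$\norm{u_n(t_0)-e^{i\vartheta}v_n(t_0)}_{L^2}\ge1$ for all $n$ and all
$\vartheta\in\R$.
\end{enumerate}
\end{theorem}

By (iii), the flow is not uniformly continuous on bounded sets, whatever the
choice of the phase. Thus Theorem~\ref{thmMain} cannot follow from the usual
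contraction argument. Its proof nevertheless gives enough control to determine
the long-time behavior of all solutions in the one-dimensional repulsive case.

\begin{theorem}\label{thmLong}
Let $N=1$, $V(x)=\abs{x}/2$, $u_0\in L^2(\R)$ and $M=\int_\R\abs{u_0}^2$. For
every bounded Lipschitz function $g$, the renormalized solution satisfies
\[
 \lim_{t\to\infty}\int_\R g\Bigl(\frac{x}{t^2}\Bigr)\abs{u(t,x)}^2\dif x
 =\int_{-M/2}^{M/2}g .
\]
\end{theorem}

This is a quantum counterpart of a theorem of Batt, Kunze and Rein \cite{BKR}
for the Vlasov--Poisson system; see also \cite{DR}. We do not determine the
long-time behavior when $N=2$.

The main step in the proof of Theorem~\ref{thmMain} is uniqueness. We compare
the densities of two solutions instead of the wave functions, and we measure
the difference of the potentials by the modulus of coarse continuity used in
\cite{BVS},
\[
 \osc f=\sup_{\abs{x-y}\le1}\abs{f(x)-f(y)} .
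\]
Testing against Lipschitz observables goes back to Dobrushin \cite{Dobrushin}
for Vlasov equations; see \cite{GPP} for a quantum version with regular bounded
potentials. Here the commutator of an observable with an unbounded potential
must be estimated. This costs a logarithm, as in the theory of operator
Lipschitz functions \cite{AP}. The loss is absorbed because Newton's law is of
second order, a mechanism that is also used in \cite{Miot}.

Section~\ref{secRelaxed} contains estimates on the relaxed problem that are
uniform in $\lambda$. We prove Theorem~\ref{thmMain} in Section~\ref{secLimit},
and Theorems~\ref{thmNewton} and~\ref{thmLong} in Section~\ref{secNewton}.

\section{Uniform estimates for the relaxed problem}\label{secRelaxed}

We write $\norm{\cdot}$ both for the norm of $L^2=L^2(\R^N)$ and for the
operator norm on this space. We set
\[
 r=\frac{2q}{q-1},\qquad p=\frac{4q}{N}>2,\qquad
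 \theta=1-\frac{N}{2q}\in(0,1),
\]
so that $\frac2p+\frac Nr=\frac N2$. We fix $T>0$. For a compact interval
$I\subseteq[-T,T]$ we define
\begin{gather*}
 X(I)=C(I;L^2)\cap L^p(I;L^r),\qquad X'(I)=L^1(I;L^2)+L^{p'}(I;L^{r'}),\\
 Z(I)=L^\infty(I;L^q)+L^\infty(I\times\R^N).
\end{gather*}
H\"older's inequality gives
\begin{equation}\label{holder}
 \norm{fu}_{X'}\le C\abs{I}^\theta\norm{f}_Z\norm{u}_X,\qquad
 \int_I\int_{\R^N}\abs{fuv}\le C\abs{I}^\theta\norm{f}_Z\norm{u}_X\norm{v}_X .
\end{equation}
If $b:I\to\R^N$ is measurable, integration along segments gives
\begin{equation}\label{transl}
 \norm{f(t,x+b(t))-f(t,x)}_Z\le\norm{b}_{L^\infty}\norm{\nabla f}_Z .
\end{equation}

A real function $W\in L^\infty(I;L^1_{\mathrm{loc}})$ is called
\emph{$K$-admissible} if $\norm{\nabla W}_{Z(I)}\le K$. The constants below
depend on $N$, $q$, $\chi$, $T$ and $K$ only. If $W$ is $K$-admissible, all the
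spatial derivatives of positive order of $\chi*W$ are bounded in terms of $K$,
and
\[
 \abs{W-\chi*W}(t,x)\le
 C\int_{B_1(x)}\frac{\abs{\nabla W(t,y)}}{\abs{x-y}^{N-1}}\dif y .
\]
Since $q>N/2$, there is a finite $\ell\ge q$ such that $\ell>\max\{N,2\}$ and
$\frac1\ell>\frac1q-\frac1N$. By Young's inequality,
\begin{equation}\label{split}
 \norm{W-\chi*W}_{Z}+\norm{W-\chi*W}_{L^\infty(I;L^\ell)+L^\infty}\le C .
\end{equation}

For the smooth part $\chi*W$, we use Fujiwara's short-time dispersive estimate
\cite{Fujiwara} and the Strichartz estimates that it implies \cite{KT}; see
also \cite{Carles}.

\begin{proposition}[Strichartz estimates]\label{propStr}
Let $P\in L^\infty_{\mathrm{loc}}(I\times\R^N;\R)$ be smooth in $x$, with
$\abs{\partial_x^\alpha P}\le K_\alpha$ for $\abs{\alpha}\ge1$. Then
$i\partial_t+\Delta+P$ has a strongly continuous unitary propagator on $L^2$.
For $j\in\{1,2\}$, let $p_j\in(2,\infty]$ and $r_j\in[2,\infty)$ satisfy
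$\frac2{p_j}+\frac N{r_j}=\frac N2$. Duhamel's formula then defines a solution
$u\in C(I;L^2)$ of $i\partial_tu+\Delta u+Pu=F$, $u(s)=\psi$, such that
\[
 \norm{u}_{L^{p_1}(I;L^{r_1})}
 \le C\bigl(\norm{\psi}+\norm{F}_{L^{p_2'}(I;L^{r_2'})}\bigr).
\]
The constant $C$ depends only on $N$, $T$, the exponents and the $K_\alpha$.
\end{proposition}

The remaining part of $W$ is a perturbation in the sense of Yajima
\cite{Yajima}.

\begin{lemma}\label{lemLin}
Let $W$ be $K$-admissible on $I$, and let $s\in I$, $\psi\in L^2$ and
$F\in X'(I)$. The problem
\[
 i\partial_tu+\Delta u+Wu=F,\qquad u(s)=\psi,
\]
has exactly one distributional solution $u\in C(I;L^2)$, and
$\norm{u}_X\le C(\norm{\psi}+\norm{F}_{X'})$. For $F=0$, the operators
$U_W(t,s):\psi\mapsto u(t)$ are unitary.
\end{lemma}

\begin{proof}
We set $P=\chi*W$ and $f=W-P$. By Proposition~\ref{propStr}, \eqref{holder} and
\eqref{split}, Duhamel's formula with source $F-fu$ is a contraction in $X$ on
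intervals whose length is bounded from below in terms of $K$. By iteration we
obtain a unique solution of the integral equation in $X(I)$, and it satisfies
the estimate.

Let $F=0$. If $f$ is bounded, the $L^2$ norm is conserved because $f$ is real.
In general we truncate the $L^\infty(I;L^q)$ part of $f$. The truncations
converge in $L^{1/\theta}(I;L^q)$, so the corresponding solutions converge in
$X$ by H\"older's inequality. Hence $U_W(t,s)$ is an isometry, with inverse
$U_W(s,t)$.

Let now $u\in C(I;L^2)$ be any distributional solution. By \eqref{split}, we have
\[
 fu\in L^\infty(I;L^{2\ell/(\ell+2)})+L^\infty(I;L^2).
\]
As $\ell>\max\{N,2\}$, the exponent $r_2=2\ell/(\ell-2)$ is allowed in
Proposition~\ref{propStr}. Duhamel's formula with source $F-fu$ thus defines a
function $\tilde u\in X(I)$, and it suffices to show that $v=u-\tilde u$
vanishes. We have $i\partial_tv+\Delta v+Pv=0$ and $v(s)=0$. With
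$\chi_\delta=\delta^{-N}\chi(\cdot/\delta)$, the function
$v_\delta=\chi_\delta*v\in C(I;H^2)$ satisfies
\[
 \abs{i\partial_tv_\delta+\Delta v_\delta+Pv_\delta}
 \le\delta\,\norm{\nabla P}_{L^\infty}\,\chi_\delta*\abs{v}.
\]
We multiply the equation of $v_\delta$ by $\overline{v_\delta}$ and by a spatial
cutoff, take the imaginary part, in which $P$ does not appear, and remove the
cutoff. This gives $\norm{v_\delta(t)}^2\le C\delta\sup_I\norm{v}^2$, and so
$v=0$.
\end{proof}

Galilean transformations only translate the potential, so they almost commute
with $U_W$. This property will take the place of weighted estimates. For
$z=(a,\eta)\in\R^N\times\R^N$ we define the unitary operator
\[
 G_z\psi(x)=e^{i\eta\cdot(x-a/2)}\psi(x-a).
\]
We have $G_zG_{z'}=e^{i\sigma}G_{z+z'}$ for some $\sigma\in\R$ with
$\abs{\sigma}\le\abs{z}\abs{z'}$.

\begin{lemma}\label{lemGal}
Let $W$ be $K$-admissible on $I$, let $s\in I$ and $z=(a,\eta)$, and set
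$z(t)=(a+2(t-s)\eta,\eta)$. For every $\psi\in L^2$,
\[
 \norm{G_{z(t)}U_W(t,s)\psi-U_W(t,s)G_z\psi}_{X(I)}
 \le C\bigl(\abs{a}+\abs{I}\abs{\eta}\bigr)\norm{\psi}.
\]
In particular, if $0,t\in I$, then
\begin{equation}\label{gal}
 \norm{G_{(a,\eta)}U_W(t,0)-U_W(t,0)G_{(a-2t\eta,\eta)}}
 \le C(\abs{a}+\abs{\eta}).
\end{equation}
\end{lemma}

\begin{proof}
The function $v(t)=G_{z(t)}U_W(t,s)\psi$ satisfies $v(s)=G_z\psi$,
$\norm{v}_X\le C\norm{\psi}$ and
\[
 i\partial_tv+\Delta v+Wv=\bigl(W(t,x)-W(t,x-a-2(t-s)\eta)\bigr)v .
\]
We conclude by Lemma~\ref{lemLin}, \eqref{holder} and \eqref{transl}.
\end{proof}

\begin{lemma}\label{lemComp}
Let $I=[-T,T]$. Let the potentials $W_n$ be $K$-admissible, with
$\int_{\R^N}\chi W_n$ bounded in $L^\infty(I)$, and let $\psi_n\to\psi$ in $L^2$.
Then the sequence $u_n=U_{W_n}(\cdot,0)\psi_n$ is relatively compact in
$C(I;L^2)$. If $W_n$ converges in the sense of distributions to an admissible
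potential $W$, then $u_n\to U_W(\cdot,0)\psi$ in $C(I;L^2)$.
\end{lemma}

\begin{proof}
By \eqref{gal},
\[
 \norm{G_{(a,\eta)}u_n(t)-u_n(t)}
 \le\norm{G_{(a-2t\eta,\eta)}\psi_n-\psi_n}+C(\abs{a}+\abs{\eta})\norm{\psi_n},
\]
and this tends to $0$ as $(a,\eta)\to0$, uniformly in $n$ and $t$. The functions
$u_n(t)$ and their Fourier transforms are therefore equicontinuous in $L^2$
under translations. By the Kolmogorov--Riesz theorem in the form of
\cite{Pego}, the functions $u_n(t)$ lie in a fixed compact subset of $L^2$.

By \eqref{split}, $W_n$ is bounded in $L^\infty(I;L^2_{\mathrm{loc}})$. The
equation then shows that $t\mapsto\int u_n(t)\phi$ is Lipschitz, uniformly in
$n$, for each $\phi\in C_c^\infty(\R^N)$. These functionals define the topology
of any compact subset of $L^2$, so the Arzel\`a--Ascoli theorem gives the
compactness.

If $W_n\to W$ as distributions, the convergence also holds weakly in
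$L^2_{\mathrm{loc}}$. Every limit point of $(u_n)$ then solves the equation with
potential $W$, and Lemma~\ref{lemLin} identifies it.
\end{proof}

\begin{proposition}\label{propRelaxed}
For every $u_0\in L^2$ and $\lambda>0$, the problem \eqref{Hl} has a unique
solution $u_\lambda\in C(\R;L^2)$. The functions
$w_\lambda=\exp(-i\int_0^t\mu_\lambda)u_\lambda$ form a relatively compact subset
of $C([-T,T];L^2)$.
\end{proposition}

\begin{proof}
Since $V_\lambda$ is bounded, the nonlinearity is Lipschitz on bounded subsets
of $L^2$. Picard's theorem and the conservation of mass give $u_\lambda$. We have
$w_\lambda=U_{W_\lambda}(\cdot,0)u_0$, where
\[
 W_\lambda=V_\lambda*\abs{u_\lambda}^2-\mu_\lambda
 \quad\text{satisfies}\quad\int_{\R^N}\chi W_\lambda=0 .
\]
Since $\nabla V_\lambda=\mathbf 1_{\{\abs{V}<\lambda\}}\nabla V$, the potential
$W_\lambda$ is $K$-admissible with
$K=\norm{\nabla V}_{L^q+L^\infty}\norm{u_0}^2$, and Lemma~\ref{lemComp} applies.
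\end{proof}

\section{Renormalized solutions of the Hartree equation}\label{secLimit}

As in \cite[Lemma 3.1]{BVS}, dividing a segment into pieces of length at most
$1$ gives
\begin{equation}\label{coarse}
 \abs{f(x)-f(y)}\le(1+\abs{x-y})\osc f .
\end{equation}
We first turn this inequality into a commutator estimate. For an operator $A$
on $L^2$ we write $A^\eta=e^{i\eta\cdot x}Ae^{-i\eta\cdot x}$, and we denote the
trace norm by $\norm{\cdot}_1$.

\begin{lemma}\label{lemComm}
Let $\varepsilon\in(0,1]$. Let the bounded operator $A$ and the trace class
operator $\gamma$ satisfy, for every $\eta\in\R^N$,
\[
 \norm{A}\le\alpha,\qquad\norm{A^\eta-A}\le\beta\abs{\eta},\qquad
 \norm{\gamma}_1\le1,\qquad\norm{\gamma^\eta-\gamma}_1\le\abs{\eta}/\varepsilon.
\]
Then, for every bounded continuous function $f:\R^N\to\R$,
\[
 \abs{\tr(\gamma\,[A,f])}
 \le C_N\Bigl(\alpha+\beta\ln\frac2\varepsilon\Bigr)\osc f .
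\]
\end{lemma}

\begin{proof}
We write each even function $\zeta\in C^\infty_c(\R^N)$ as
$\zeta(x)=\int\check\zeta(\eta)e^{i\eta\cdot x}\dif\eta$, and we define the
strongly convergent integral
$A_\zeta=\int\check\zeta(\eta)A^\eta\dif\eta$. From the definition,
\begin{equation}\label{schur}
 (A_\zeta)_{\zeta'}=A_{\zeta\zeta'},\qquad [A_\zeta,f]=[A,f]_\zeta,\qquad
 \tr(\gamma A_\zeta)=\tr(\gamma_\zeta A).
\end{equation}
If $A$ has finite rank, the integral kernel of $A_\zeta$ is $\zeta(x-y)A(x,y)$.
Hence $\mathbf 1_EA_\zeta\mathbf 1_F=0$ whenever $\zeta$ vanishes on $E-F$. This
property extends to every bounded $A$ by strong approximation.

We choose an even $\zeta_0\in C^\infty_c(B_2)$ equal to $1$ on $B_1$. We set
$\zeta_j(x)=\zeta_0(2^{-j}x)-\zeta_0(2^{1-j}x)$ for $j\ge1$, and
$A_j=A_{\zeta_j}$ for $j\ge0$. Since $\int\check\zeta_0=1$ and
$\int\check\zeta_j=0$ for $j\ge1$, the assumptions give
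\[
 \norm{A_0}\le C\alpha,\qquad\norm{A_j}\le C\beta2^{-j}\quad(j\ge1),
\]
and $A=\sum_{j\ge0}A_j$ in norm.

We tile $\R^N$ by the cubes $Q_k=2^{j+1}(k+[0,1)^N)$, $k\in\mathbb Z^N$. The
block $\mathbf 1_{Q_k}[A_j,f]\mathbf 1_{Q_l}$ vanishes unless
$k-l\in\{-1,0,1\}^N$. In that case we subtract from $f$ its value at a point of
$Q_k$, and \eqref{coarse} bounds the norm of the block by
$C2^j\norm{A_j}\osc f$. For a fixed value of $k-l$, the blocks act between
mutually orthogonal subspaces. Therefore
\[
 \norm{[A_0,f]}\le C\alpha\osc f,\qquad
 \norm{[A_j,f]}\le C\beta\osc f\quad(j\ge1).
\]

For $j\ge1$, the function $\xi_j(x)=\zeta_0(2^{2-j}x)$ satisfies
$\xi_j\zeta_j=0$. By \eqref{schur}, $\tr(\gamma_{\xi_j}[A_j,f])=0$. We also have
$\norm{\gamma-\gamma_{\xi_j}}_1\le C2^{-j}/\varepsilon$. It follows that
\[
 \abs{\tr(\gamma[A_j,f])}\le C\beta\min\{1,2^{-j}/\varepsilon\}\osc f ,
\]
and it remains to sum over $j$.
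\end{proof}

We can now compare the densities produced by two potentials whose difference is
unbounded.

\begin{proposition}\label{propStab}
Let $W_1$ and $W_2$ be $K$-admissible on $[0,T]$, and assume that $f=W_2-W_1$ is
continuous in $x$ for almost every $t$. Let $\varphi$ be real with
$\norm{\varphi}_Z+\norm{\nabla\varphi}_Z\le1$, let $\norm{\psi}=1$, and set
$u_j=U_{W_j}(\cdot,0)\psi$. Then, for every $\tau\in[0,T]$ and
$\varepsilon\in(0,1]$,
\[
 \biggl|\int_0^\tau\!\!\int_{\R^N}\varphi\,\bigl(\abs{u_2}^2-\abs{u_1}^2\bigr)
 \biggr|
 \le C\varepsilon+C\int_0^\tau(\tau-s)^\theta
 \Bigl(1+(\tau-s)\ln\frac2\varepsilon\Bigr)\osc f(s)\dif s .
\]
\end{proposition}

\begin{proof}
We may assume that $f$ is bounded. Indeed, let
$f_\lambda=\max\{-\lambda,\min\{f,\lambda\}\}$. Then $W_1+f_\lambda$ is
$3K$-admissible and $\osc f_\lambda\le\osc f$. We extend the potentials by $0$
to negative times. By Lemma~\ref{lemComp}, the densities associated with
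$W_1+f_\lambda$ converge to $\abs{u_2}^2$ in $C([0,T];L^1)$. They are bounded in
$L^{p/2}([0,T];L^{q'})$, so they also converge weakly in that space, and the
left-hand side passes to the limit.

We write $U_j=U_{W_j}$. For $s\in[0,\tau]$ we define self-adjoint operators
$A(s)$ and $B$ by
\[
 \langle\phi,A(s)\phi\rangle
 =\int_s^\tau\!\!\int_{\R^N}\varphi(t)\abs{U_1(t,s)\phi}^2\dif t,\qquad
 \langle\phi,B\phi\rangle
 =\int_0^\tau\!\!\int_{\R^N}\varphi(t)\abs{U_2(t,0)\phi}^2\dif t .
\]
The quantity to be estimated is $\langle\psi,(B-A(0))\psi\rangle$. For
$z=(a,\eta)$ we have
\begin{equation}\label{Abounds}
\begin{split}
 \norm{A(s)}&\le C(\tau-s)^\theta,\\
 \norm{G_z^*A(s)G_z-A(s)}
 &\le C(\tau-s)^\theta\bigl(\abs{a}+(\tau-s)\abs{\eta}\bigr).
\end{split}
\end{equation}
The first bound follows from \eqref{holder} and Lemma~\ref{lemLin}. For the
second, we replace $U_1(t,s)G_z\phi$ by $G_{z(t)}U_1(t,s)\phi$, using
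Lemma~\ref{lemGal} on $[s,\tau]$ and \eqref{holder}. The modulus of the latter
function is a translate of $\abs{U_1(t,s)\phi}$. We move the translation onto
$\varphi$ and apply \eqref{transl} and \eqref{holder}. In the same way,
$\norm{G_z^*BG_z-B}\le C\abs{z}$.

Let $\phi\in L^2$, $v(s)=U_2(s,0)\phi$ and $t\in[0,\tau]$. By Duhamel's formula,
the map $s\mapsto U_1(t,s)v(s)$ is Lipschitz with values in $L^2$, and its
derivative is $iU_1(t,s)f(s)v(s)$. Hence
\[
 \abs{v(t)}^2-\abs{U_1(t,0)\phi}^2
 =\int_0^t2\operatorname{Re}
 \Bigl(\overline{U_1(t,s)v(s)}\;iU_1(t,s)f(s)v(s)\Bigr)\dif s .
\]
We multiply by $\varphi$ and integrate. Fubini's theorem applies by
\eqref{holder}, and yields
\begin{equation}\label{duh}
 \langle\phi,(B-A(0))\phi\rangle
 =\int_0^\tau\langle v(s),i[A(s),f(s)]v(s)\rangle\dif s .
\end{equation}

The projection onto $u_2(s)$ need not satisfy the hypothesis of
Lemma~\ref{lemComm}, so we average over small Galilean transformations. Let $k$
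be a smooth probability density supported in the unit ball of $\R^{2N}$, let
$\Pi$ be the orthogonal projection onto $\psi$, and set
\[
 \gamma_0=\int_{\R^{2N}}\varepsilon^{-2N}k(z/\varepsilon)\,G_z\Pi G_z^*\dif z,
 \qquad\gamma(s)=U_2(s,0)\gamma_0U_2(s,0)^* .
\]
By \eqref{Abounds} and the corresponding bound on $B$,
\[
 \bigl|\langle\psi,(B-A(0))\psi\rangle-\tr\bigl(\gamma_0(B-A(0))\bigr)\bigr|
 \le C\varepsilon .
\]
Averaging \eqref{duh} with $\phi=G_z\psi$, we get
\[
 \tr\bigl(\gamma_0(B-A(0))\bigr)
 =i\int_0^\tau\tr\bigl(\gamma(s)[A(s),f(s)]\bigr)\dif s .
\]
Conjugating $\gamma_0$ by $G_z$ translates the density in its definition, so
$\norm{G_z\gamma_0G_z^*-\gamma_0}_1\le C\abs{z}/\varepsilon$. Together with
\eqref{gal}, this gives
$\norm{\gamma(s)^\eta-\gamma(s)}_1\le C_1\abs{\eta}/\varepsilon$ with $C_1\ge1$.
We conclude by Lemma~\ref{lemComm}, applied with $\alpha=C(\tau-s)^\theta$,
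$\beta=C(\tau-s)^{1+\theta}$ and $\varepsilon/C_1$ in place of $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $u$ is a renormalized solution on a compact interval, then $\W[\abs{u}^2]$ is
admissible by \eqref{V}. Lemma~\ref{lemLin} gives
\begin{equation}\label{repr}
 u(t)=U_{\W[\abs{u}^2]}(t,0)\,u_0 .
\end{equation}
Hence $u\in X$, the mass is conserved, and $\W[\abs{u}^2]$ is $K$-admissible with
$K=\norm{\nabla V}_{L^q+L^\infty}\norm{u_0}^2$. From now on the constants may
depend on $V$ and on $\norm{u_0}$.

\begin{claim}\label{clEx}
Every limit point $u$ of $(w_\lambda)$ in $C([-T,T];L^2)$, as $\lambda\to\infty$,
is a renormalized solution.
\end{claim}

\begin{proofclaim}
Along the corresponding sequence, $\abs{u_\lambda}^2\to\abs{u}^2$ in
$C([-T,T];L^1)$. We have
\[
 \nabla W_\lambda-\nabla V*\abs{u}^2
 =\nabla V_\lambda*\bigl(\abs{u_\lambda}^2-\abs{u}^2\bigr)
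 -\bigl(\mathbf 1_{\{\abs{V}\ge\lambda\}}\nabla V\bigr)*\abs{u}^2 .
\]
The first term tends to $0$ in $Z$. The second tends to $0$ in
$L^1_{\mathrm{loc}}$ by dominated convergence. Since $\int\chi W_\lambda=0$,
Poincar\'e's inequality gives $W_\lambda\to\W[\abs{u}^2]$ in
$L^1_{\mathrm{loc}}$, and Lemma~\ref{lemComp} gives \eqref{repr}.
\end{proofclaim}

\begin{claim}\label{clUn}
Two renormalized solutions $u_1$ and $u_2$ on $[0,T]$ with the same datum
coincide.
\end{claim}

\begin{proofclaim}
We set $\rho=\abs{u_2}^2-\abs{u_1}^2$ and $f=\W[\rho]$. Since
$\rho\in L^1([0,T];L^1\cap L^{q'})$, we have
$\nabla f=\nabla V*\rho\in L^1([0,T];L^\infty)$. Thus $f(t)$ is Lipschitz for
almost every $t$, and
\[
 D(\tau)=\int_0^\tau\osc f(t)\dif t
\]
is finite. We choose measurable maps $t\mapsto x_1(t),x_2(t)\in\mathbb Q^N$ such
that $\abs{x_1-x_2}\le1$ and
\[
 \tfrac12\osc f(t)\le f(t,x_1(t))-f(t,x_2(t))
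 =\int_{\R^N}\varphi(t,y)\rho(t,y)\dif y,
\]
where $\varphi(t,y)=V(x_1(t)-y)-V(x_2(t)-y)$. By \eqref{V}, both $\varphi$ and
$\nabla\varphi$ belong to $Z$. Proposition~\ref{propStab} and an integration by
parts give, for every $\varepsilon\in(0,1]$,
\[
 D(\tau)\le C\varepsilon+C\int_0^\tau
 \Bigl((\tau-s)^{\theta-1}+(\tau-s)^\theta\ln\frac2\varepsilon\Bigr)D(s)\dif s .
\]
For $\Lambda\ge1$, the quantity $S=\sup_{\tau\le T}e^{-\Lambda\tau}D(\tau)$
therefore satisfies
\[
 S\le C\varepsilon
 +C\Bigl(\Lambda^{-\theta}+\Lambda^{-1-\theta}\ln\frac2\varepsilon\Bigr)S .
\]
We take $\varepsilon=e^{-2\Lambda T}$. The coefficient of $S$ on the right-hand
side is then at most $C\Lambda^{-\theta}$. For large $\Lambda$ we obtain
$D(T)\le e^{\Lambda T}S\le Ce^{-\Lambda T}$, so $D(T)=0$. Since $\int\chi f=0$,
it follows that $f=0$, and $u_1=u_2$ by \eqref{repr}.
\end{proofclaim}

Negative times are covered by the symmetry $u(t)\mapsto\overline{u(-t)}$. As $T$
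is arbitrary, Proposition~\ref{propRelaxed} and Claims~\ref{clEx}
and~\ref{clUn} give existence, uniqueness and the assertion (i).

\begin{claim}
The assertion (ii) holds.
\end{claim}

\begin{proofclaim}
Let $u_n$ be renormalized solutions with $u_n(0)\to u_0$. By \eqref{repr} and
Lemma~\ref{lemComp}, the sequence $(u_n)$ is relatively compact in
$C([-T,T];L^2)$. If a subsequence converges to $v$, then
$\W[\abs{u_n}^2]\to\W[\abs{v}^2]$ in $L^1_{\mathrm{loc}}$ along it. By
Lemma~\ref{lemComp}, $v$ is a renormalized solution, and $v=u$ by uniqueness.
\end{proofclaim}

\begin{claim}
The assertion (iii) holds.
\end{claim}

\begin{proofclaim}
Let $\delta_hu=u(\cdot+h)-u$ and $W=\W[\abs{u}^2]$. It suffices to show that
$\norm{\delta_h^mu}_X\le C\abs{h}^m$ for $m\le k$, where $C$ now depends on
$\norm{u_0}_{H^k}$. We argue by induction on $m$; the case $m=0$ is known. By
the discrete Leibniz rule,
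\[
 (i\partial_t+\Delta+W)\delta_h^mu
 =-\sum_{j=1}^m\binom mj(\delta_h^jW)\,(\delta_h^{m-j}u)(\cdot+jh).
\]
Since $\delta_h^jW=(\delta_hV)*\delta_h^{j-1}\abs{u}^2$, the induction hypothesis
gives $\norm{\delta_h^jW}_Z\le C\abs{h}^j$ for $1\le j\le m$. We conclude by
\eqref{holder} and Lemma~\ref{lemLin}.
\end{proofclaim}

This completes the proof of the theorem.
\end{proof}

\section{The low-dimensional Newton kernels}\label{secNewton}

\begin{proof}[Proof of Theorem~\ref{thmNewton}]
\setcounter{claim}{0}
We first determine the times at which the potential is finite.

\begin{claim}\label{clMom}
If \eqref{moment} holds, then $t\mapsto\int\omega\abs{u(t)}^2$ is locally
bounded. Otherwise it is finite for at most one value of $t$.
\end{claim}

\begin{proofclaim}
We define
\[
 m(x)=\int_{B_1}\frac{\abs{e^{i\eta\cdot x}-1}^2}{\abs{\eta}^2}\dif\eta
 =\abs{x}^{2-N}\int_{B_{\abs{x}}}\frac{\abs{e^{i\xi_1}-1}^2}{\abs{\xi}^2}\dif\xi .
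\]
For $N\in\{1,2\}$, the functions $1+m$ and $1+\omega$ are comparable. For
$(\alpha,\beta)\in\R^2$ we set
\[
 \nu(\alpha,\beta)=\biggl(\int_{B_1}
 \frac{\norm{G_{(\alpha\eta,\beta\eta)}u_0-u_0}^2}{\abs{\eta}^2}\dif\eta
 \biggr)^{1/2}.
\]
Then $\nu(0,1)^2=\int m\abs{u_0}^2$ and
$\nu(\alpha,0)^2=\int m(\alpha\xi)\abs{\widehat{u_0}(\xi)}^2\dif\xi$. By
\eqref{repr} and \eqref{gal}, for $\abs{t}\le T$,
\begin{equation}\label{nu}
 \nu(-2t,1)-C\le\Bigl(\int_{\R^N}m\abs{u(t)}^2\Bigr)^{1/2}\le\nu(-2t,1)+C .
\end{equation}
The composition law of the operators $G_z$ gives
$\nu(c+c')\le\nu(c)+\nu(c')+C\abs{c}\abs{c'}$ for $c,c'\in\R^2$. A change of
variables shows that the finiteness of $\nu$ is preserved under multiplication
by scalars. Hence $L=\{\nu<\infty\}$ is a linear subspace of $\R^2$, and
\eqref{moment} means that $L=\R^2$.

If $L=\R^2$, then $\nu(-2t,1)\le\nu(-2t,0)+\nu(0,1)+C\abs{t}$ is locally bounded.
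If $L\ne\R^2$, then $L$ contains at most one of the vectors $(-2t,1)$. The claim
follows from \eqref{nu}.
\end{proofclaim}

If $\int\omega\abs{u}^2$ is locally integrable in time, then
$V*\abs{u}^2=\W[\abs{u}^2]+\mu$, where $\mu(t)=\int(\chi*V)\abs{u(t)}^2$ is
locally integrable. Multiplication by $\exp(\pm i\int_0^t\mu)$ then exchanges
renormalized solutions and solutions with finite potential. With
Claim~\ref{clMom} and Theorem~\ref{thmMain}, this proves (i) and the first two
statements of (ii).

To complete (ii), we choose $\kappa\in\{-1,1\}$ such that $\kappa V\to+\infty$ at
infinity. The functions $\kappa\,\chi*V_\lambda$ are bounded from below
uniformly in $\lambda$, and converge locally uniformly to $\kappa\,\chi*V$.
Since $\abs{u_\lambda(t)}^2\to\abs{u(t)}^2$ in $L^1$, we have
$\kappa\mu_\lambda\ge-C$, and $\kappa\mu_\lambda(t)\to+\infty$ for all $t$ with
at most one exception. We conclude by Fatou's lemma.

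\begin{claim}
The assertion (iii) holds.
\end{claim}

\begin{proofclaim}
We fix $\phi\in C^\infty_c(B_1)$ with $\norm{\phi}=1$. For $\abs{y}\ge2$ and
$\alpha\in[1,2]$, let $u$ be the renormalized solution with datum
$\alpha\phi+\phi(\cdot-y)$. We set $W=\W[\abs{u}^2]$ and
\[
 \beta(t)=\int_0^t(\chi*W(s))(y)\dif s .
\]
By linearity, $u=\alpha u^0+e^{i\beta}u^1(\cdot-y)$, where $u^0$ and $u^1$ are
the evolutions of $\phi$ in the potentials $W$ and
$W(t,\cdot+y)-(\chi*W(t))(y)$. Both potentials have zero mean against $\chi$,
and are $K$-admissible with $K$ independent of $\alpha$ and $y$. By
Lemma~\ref{lemComp}, $u^0$ and $u^1$ stay in a fixed compact subset of
$C([-T,T];L^2)$. Hence there is $t_0\in(0,T]$, independent of $\alpha$ and $y$,
such that
\begin{equation}\label{twobump}
 \norm{u(t_0)-\alpha\phi-e^{i\beta(t_0)}\phi(\cdot-y)}\le\tfrac12 .
\end{equation}

We have $(\chi*W(t))(y)=V(y)\int g_y\abs{u(t)}^2$, where
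\[
 g_y(x)=\frac{(\chi*V)(y-x)-(\chi*V)(-x)}{V(y)} .
\]
These functions are uniformly bounded. As $\abs{y}\to\infty$, we have $g_y\to1$
and $g_y(\cdot+y)\to-1$ locally uniformly. By the compactness above,
\[
 \beta(t_0)=t_0V(y)\bigl(\alpha^2-1+o(1)\bigr),
\]
uniformly in $\alpha$. Now $\beta(t_0)$ depends continuously on $\alpha$, and
$\abs{V(y)}\to\infty$. There are therefore $\alpha_y,\alpha'_y\in[1,2]$, with
$\alpha_y-\alpha'_y\to0$, for which the values of $\beta(t_0)$ differ by $\pi$.
For every $\vartheta\in\R$,
\[
 \abs{\alpha_y-e^{i\vartheta}\alpha_y'}^2+\abs{1+e^{i\vartheta}}^2
 \ge\abs{1-e^{i\vartheta}}^2+\abs{1+e^{i\vartheta}}^2=4,
\]
and the claim follows from \eqref{twobump}.
\end{proofclaim}

All the assertions of the theorem are now proved.
\end{proof}

For the last theorem, we let a regular approximation of $u_0$ evolve in the
potential of $u$. By unitarity, it stays close to $u$ for all times. We then
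apply to it the one-dimensional interaction Morawetz identity \cite{PV,CGT}.

\begin{proof}[Proof of Theorem~\ref{thmLong}]
Let $\varepsilon\in(0,1)$, and let $\psi\in C^\infty_c(\R)$ satisfy
$\norm{\psi}^2=M$ and $\norm{\psi-u_0}\le\varepsilon$. We set
\[
 W=\W[\abs{u}^2],\qquad v=U_W(\cdot,0)\psi,\qquad\rho=\abs{v}^2,\qquad
 E=\tfrac12\sgn*\rho .
\]
In this proof $C$ depends on $M$ only. For all $t$ we have
$\norm{u(t)-v(t)}\le\varepsilon$, and therefore
\begin{equation}\label{force}
 \norm{\abs{u(t)}^2-\rho(t)}_{L^1}+\norm{\partial_xW(t)-E(t)}_{L^\infty}
 \le C\varepsilon .
\end{equation}
Since $\partial_xE=\rho$ and $E(t,\pm\infty)=\pm M/2$, we have
\begin{equation}\label{push}
 \int_\R g(E)\rho=\int_{-M/2}^{M/2}g\qquad\text{and}\qquad
 \int_\R E^2\rho=\frac{M^3}{12}.
\end{equation}

The function $\partial_xW$ is bounded. Applying Lemma~\ref{lemLin} to difference
quotients, we see that $\partial_xv\in C(\R;L^2)$ solves the linear equation
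with source $-(\partial_xW)v$. By Duhamel's formula,
\[
 \norm{\partial_xv(t)}\le\norm{\psi'}+\int_0^t\norm{(\partial_xW)v}.
\]
We argue in the same way with $R\tanh(x/R)\,v$ and let $R\to\infty$, which gives
$\norm{xv(t)}\le\norm{x\psi}+2\int_0^t\norm{\partial_xv}$. By \eqref{force} and
\eqref{push},
\begin{equation}\label{upper}
 \limsup_{t\to\infty}\frac1{t^4}\int_\R x^2\rho\le\frac{M^3}{12}+C\varepsilon .
\end{equation}

With $j=\operatorname{Im}(\bar v\,\partial_xv)$, the local conservation laws read
\[
 \partial_t\rho+2\partial_xj=0,\qquad
 \partial_tj+\partial_x\bigl(2\abs{\partial_xv}^2-\tfrac12\partial_x^2\rho\bigr)
 =\rho\,\partial_xW .
\]
In particular, $\partial_tE=-2j$. The function
\[
 \Psi(t)=\int_\R xE\rho
 =\frac14\iint_{\R^2}\abs{x-y}\rho(t,x)\rho(t,y)\dif x\dif y
\]
therefore satisfies $\Psi'=2\int_\R Ej$ and
\[
 \frac12\Psi''=2\int_\R\bigl(\rho\abs{\partial_xv}^2-j^2\bigr)
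 +\frac12\int_\R(\partial_x\rho)^2+\int_\R\rho E\,\partial_xW .
\]
These identities are justified by mollifying the kernels $\abs{x}$ and
$\sgn x$, because $v\in C(\R;H^1)$ and $xv\in L^\infty_{\mathrm{loc}}(\R;L^2)$.
Since $j^2\le\rho\abs{\partial_xv}^2$, we deduce from \eqref{force} and
\eqref{push} that
\begin{equation}\label{lower}
 \liminf_{t\to\infty}\frac{\Psi(t)}{t^2}\ge\frac{M^3}{12}-C\varepsilon .
\end{equation}
Expanding the square and using \eqref{push}, \eqref{upper} and \eqref{lower},
we obtain
\[
 \limsup_{t\to\infty}\int_\R\Bigl|\frac{x}{t^2}-E\Bigr|^2\rho\le C\varepsilon .
\]
By \eqref{force}, \eqref{push} and the Cauchy--Schwarz inequality, it follows
that
\[
 \limsup_{t\to\infty}\biggl|\int_\R g\Bigl(\frac x{t^2}\Bigr)\abs{u(t,x)}^2\dif x
 -\int_{-M/2}^{M/2}g\biggr|
 \le C\bigl(\varepsilon\norm{g}_{L^\infty}
 +\sqrt\varepsilon\,\norm{g'}_{L^\infty}\bigr).
\]
Since $\varepsilon$ is arbitrary, the theorem follows.
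\end{proof}

\end{document}
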